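\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\parskip \smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\XX{\mathcal{X}}
\def\FF{\mathcal{F}}
\def\SS{\mathcal{S}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\limsup}{\varlimsup}
\renewcommand{\liminf}{\varliminf}
\newcommand{\oo}[1]{\overline{#1}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\lup}{\overline{\ell}}
\newcommand{\llo}{\underline{\ell}}

\begin{document}

\title{\bf The principle of a single big jump for modulated random walks:
necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be the maximum of a random walk with negative drift whose heavy-tailed
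increments are independent given a background process. Foss, Konstantopoulos
and Zachary showed that the tail of $M$ obeys the Pakes--Veraverbeke formula if
the background is regenerative with short enough cycles. For a general ergodic
background, we bound the deviation from this formula in terms of the
conditional mean path of the walk, and we show that the bound is attained. For
a regenerative background this yields the necessary and sufficient condition on
the cycle lengths. It also settles a question of these authors about a strict
inequality in their condition. For two-sided regularly varying tail bounds of
index other than $2$ we obtain a criterion for each individual walk: the
formula holds if and only if the maximum of an associated Gaussian walk has a
negligible tail.
\\[2mm]
{\footnotesize {\em AMS subject classifications.} Primary 60G50, 60K37;
secondary 60F10, 60G70, 60K15.}
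\end{abstract}

\section{Introduction}

This paper is about the tail of the overall maximum $M$ of a random walk with
negative drift and heavy-tailed increments. The walk is modulated, meaning that
its increments become independent once a background process is given. Foss,
Konstantopoulos and Zachary (2007), cited below as FKZ, found this tail for a
regenerative background with sufficiently short cycles. We have three aims:
(a) to replace their condition on the cycles by a necessary and sufficient one,
(b) to do without regeneration, and
(c) to measure the tail when a single big jump is no longer the only likely way
to reach a high level.

For a distribution function $F$ write $\oo F=1-F$. A distribution on $\R_+$
with unbounded support is \emph{subexponential}, written $F\in\SS$, if
$\oo{F*F}(y)\sim2\oo F(y)$ as $y\to\infty$. A distribution on $\R$ is
subexponential if the law of its positive part is. The class $\SS$ is closed
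under asymptotic proportionality of tails. Its members are \emph{long-tailed}:
$\oo F(y+h)\sim\oo F(y)$ for each fixed $h$. See Foss, Korshunov and Zachary
(2013) for these facts. If $F$ has a finite mean, its \emph{integrated tail}
distribution $F^I$ is defined by
\[
  I(y):=\oo{F^I}(y):=\min\Bigl(1,\int_y^\infty\oo F(z)\,dz\Bigr).
\]

For i.i.d.\ increments with distribution $F$ and mean $-a<0$, the theorem of
Pakes (1975) and Veraverbeke (1977) says that $P(M>y)\sim I(y)/a$ if
$F^I\in\SS$. The level $y$ is reached because, at some time $n$, one increment
exceeds $y+na$. FKZ extended this to modulated walks whose conditional tails
are dominated by $\oo F$. Their conclusion is
\begin{equation}\label{PV}
  \lim_{y\to\infty}\frac{P(M>y)}{I(y)}=\frac Ca,
\end{equation}
where $-a$ is the average drift and $C$ is the average weight of the
conditional tails. Let $\tau_0$ be the length of the initial cycle of the
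background, let $\tau_1$ be that of a later cycle, and let $\kappa$ be
(essentially) the largest conditional drift. Theorem~2.2 of FKZ assumes that
\begin{equation}\label{D4}
  P(b\tau_0>n)=o(I(n)),\qquad P(b\tau_1>n)=o(\oo F(n))
\end{equation}
for some nonnegative $b>\kappa$. Their Example~2.1 shows that $b<\kappa$ is not
enough, and leaves open whether the strict inequality $b>\kappa$ is necessary.

In the first part of the paper (Section~\ref{sec:erg}) the background is only
assumed to be ergodic. Let $A_n$ be the conditional mean of the walk at time
$n$, and put
\[
  \Lambda(s)=\limsup_{y\to\infty}\frac{P(\sup_n(A_n+sn)>y)}{I(y)}.
\]
If the left tails of the increments are uniformly integrable,
Theorem~\ref{thm:main} gives
\[
  \frac Ca+\Lambda(0-)\le\limsup_{y\to\infty}\frac{P(M>y)}{I(y)}
  \le\frac Ca+\Lambda(0+).
\]
A version of the upper bound holds without uniform integrability.
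Theorem~\ref{thm:sharp} shows that the upper bound is attained after adding
suitable independent noise with mean zero. So $\Lambda(0+)=0$ is exactly the
condition on the background and the drifts that guarantees \eqref{PV}. It
restricts how far the mean path can climb, and it does not refer to cycles.

In the second part (Section~\ref{sec:reg}) the background is regenerative.
Theorem~\ref{thm:cycles} shows that, for every $F$ with $F^I\in\SS$, the exact
condition on the cycle lengths is
\begin{equation}\label{D4star}
  \lim_{b\downarrow\kappa}\ \limsup_{y\to\infty}
  \frac{P(b\tau_0>y)+E(b\tau_1-y)^+}{I(y)}=0 .
\end{equation}
Theorem~\ref{thm:boundary} answers the question of FKZ: for $\kappa\ge0$, one
may take $b=\kappa$ in \eqref{D4} if and only if $\kappa>0$ and
$I(y/2)=O(I(y))$. In particular the strict inequality is needed for lognormal
tails and for all heavy Weibull tails.

For one given walk, the results of Section~\ref{sec:erg} leave only the
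critical case $\Lambda(0-)=0<\Lambda(0+)$ undecided. Example~\ref{ex} shows
that this case cannot be decided from the background, the drifts and $C$.
Theorem~\ref{thm:gauss} decides it, using the conditional variances as well,
for regenerative backgrounds and regularly varying tails of index other than
$2$. For other tails in the critical case we have only the less explicit
criterion of Remark~\ref{rem:onecycle}. We work in discrete time throughout.

We now describe the closest earlier work. Foss and Zachary (2002) allowed
non-regenerative backgrounds when all the conditional distributions are
dominated by one distribution with negative mean, and they proved the lower
bound in \eqref{PV} in great generality. Asmussen, Schmidli and Schmidt (1999)
and Zhu (2013) treated i.i.d.\ claims with non-renewal arrivals whose large
deviations are suitably rare. Asmussen, Schmidli and Schmidt (1999) and
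Palmowski and Zwart (2007) expressed the tail of $M$ through the behaviour of
the process over one cycle; Proposition~\ref{prop:cycles} is a variant of their
results. Asmussen and Foss (2014) studied the exceedance time, again under
\eqref{D4}. For randomly stopped sums of i.i.d.\ terms, Denisov, Foss and
Korshunov (2010) proved an analogue of the FKZ theorem and obtained two-term
asymptotics. They also showed that the analogue of $b=\kappa$ fails for Weibull
tails with shape parameter in $(1/2,1)$.

Our proofs use the uniform bound of FKZ (Proposition~\ref{prop:FKZ} below) and
the stopping argument of Zachary (2004) and FKZ. Bounding the supremum of a sum
by moving a small drift from one summand to the other is standard in work on
reduced load equivalence; see Agrawal, Makowski and Nain (1999) and
Jelenkovi\'c, Mom\v cilovi\'c and Zwart (2004). In the upper bound we use this
splitting only on a set of backgrounds of small probability, which is what
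preserves the constant $C/a$. The converse results rest on a construction of
centred noise for which the law of large numbers takes effect arbitrarily
slowly.

The Appendix contains a lemma on sums of subexponential random variables, a
Gaussian coupling, and the laws of large numbers that we need.

\section{Modulated random walk with an ergodic background}\label{sec:erg}

\subsection{Introduction and main results}

Let $X=(X_n,\,n\ge1)$ take values in a measurable space $\XX$. Let
$(F_x,\,x\in\XX)$ be a measurable family of distributions on $\R$ with finite
means $a_x$. The walk $S_0=0$, $S_n=\xi_1+\dots+\xi_n$ is \emph{modulated} by
$X$ if, given $X$, the $\xi_n$ are independent and $\xi_n$ has distribution
$F_{X_n}$. Put $M=\sup_{n\ge0}S_n$.

Throughout the paper $F$ is a reference distribution with finite mean $\mu$ and
with $F^I\in\SS$. We write $\mu_+=\int_0^\infty\oo F(z)\,dz$. The assumptions
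are as follows.
\begin{itemize}
\item[\bf(D0)] There is a stationary ergodic process $X^*$ such that
  \[
    \frac1N\sum_{n=1}^NP\bigl((X_n,X_{n+1},\dots)\in\cdot\,\bigr)
    \to P(X^*\in\cdot\,)
  \]
  in total variation. We denote the law of $X^*_1$ by $\pi$.
\item[\bf(D1)] $\oo{F_x}(y)\le\oo F(y)$ for all $x$ and $y$.
\item[\bf(D2)] For some $C\in[0,1]$, the function
  $\oo{F_\pi}(z):=\int\oo{F_x}(z)\,\pi(dx)$ satisfies
  $\int_y^\infty\oo{F_\pi}(z)\,dz=(C+o(1))I(y)$.
\item[\bf(D3)] $a:=-\int a_x\,\pi(dx)$ lies in $(0,\infty)$.
\end{itemize}
Some statements also require the following condition, which is automatic when
$\XX$ is finite.
\begin{itemize}
\item[\bf(U)] $\sup_x\int_{-\infty}^{-\beta}|z|\,F_x(dz)\to0$ as
  $\beta\to\infty$.
\end{itemize}

\begin{remark}
  Condition (D0) holds for every stationary ergodic process. It also holds for
  every regenerative process with finite mean cycle length, periodic or not;
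  see Thorisson (2000, Chapter~10). Conditions (D1) and (D3) are those of FKZ.
  Condition (D2) follows by dominated convergence from their assumption
  $\oo{F_x^I}(y)\sim c(x)I(y)$, with $C=\int c\,d\pi$. Translating $F$
  multiplies $I(y)$ by a factor tending to $1$, so it is enough that (D1) hold
  for a translate of $F$.
\end{remark}

For a random variable $V$ put
\[
  \lup(V)=\limsup_{y\to\infty}\frac{P(V>y)}{I(y)},\qquad
  \llo(V)=\liminf_{y\to\infty}\frac{P(V>y)}{I(y)}.
\]
For $\beta>0$ define, as in FKZ,
\[
  a_x^\beta=\int(z\vee-\beta)\,F_x(dz)\in[-\beta,\mu_+],\qquad
  \kappa=\lim_{\beta\to\infty}\sup_xa_x^\beta .
\]
The mean path of the walk, its truncated version, and their suprema with an
added drift $s$ are
\begin{gather*}
  A_n=\sum_{i=1}^na_{X_i},\qquad A_n^\beta=\sum_{i=1}^na^\beta_{X_i},\\
  B_s=\sup_{n\ge0}(A_n+sn),\qquad B_s^\beta=\sup_{n\ge0}(A_n^\beta+sn).
\end{gather*}
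We show in the Appendix that, almost surely,
\begin{equation}\label{slln}
  \frac{S_n}n\to-a,\qquad\frac{A_n}n\to-a,\qquad
  \frac{A_n^\beta}n\to\int a_x^\beta\,\pi(dx).
\end{equation}
The last limit decreases to $-a$ as $\beta\to\infty$. Finally, let
\[
  \Lambda(s)=\lup(B_s)\quad(s<a),\qquad
  \Lambda^*=\inf_{\beta>0,\;s>0}\lup(B_s^\beta).
\]
These take values in $[0,\infty]$, and $\Lambda$ is nondecreasing. Under (U) we
have $\sup_x(a_x^\beta-a_x)\to0$, and hence $\Lambda^*=\Lambda(0+)$.

\begin{theorem}\label{thm:main}
  Suppose that (D0)--(D3) hold and that $F^I\in\SS$.
  \begin{itemize}
  \item[(i)] We have
    \[
      \frac Ca\le\llo(M)\le\lup(M)\le\frac Ca+\Lambda^*.
    \]
    In particular, \eqref{PV} holds if $\Lambda^*=0$.
  \item[(ii)] If (U) also holds, then
    \[
      \frac Ca+\Lambda(0-)\le\lup(M)\le\frac Ca+\Lambda(0+),
    \]
    and $\llo(M)\ge C/a+\llo(B_{-s})$ for every $s>0$.
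  \end{itemize}
\end{theorem}

The upper bound cannot be improved, whatever the background, the drifts and the
reference distribution.

\begin{theorem}\label{thm:sharp}
  Suppose that (D0)--(D3) and (U) hold and that $F^I\in\SS$. For every $\rho>0$
  there is a random walk $Z$, independent of $(X,S)$, whose increments are
  i.i.d., have mean zero and are at most $\rho$, such that
  \[
    \lup\Bigl(\sup_{n\ge0}(S_n+Z_n)\Bigr)=\frac Ca+\Lambda(0+).
  \]
  Consequently, consider all walks modulated by $X$ that have the given means
  $a_x$ and satisfy (U), (D2) with the given $C$, and (D1) for some translate
  of $F$. Then \eqref{PV} holds for all of them if and only if $\Lambda(0+)=0$.
\end{theorem}

\begin{remark}
  Assume (U), and apply Theorem~\ref{thm:main} to the walk $S_n+sn$, where
  $s<a$. At every continuity point $s$ of $\Lambda$ we obtain
  \[
    \lup\Bigl(\sup_n(S_n+sn)\Bigr)=\frac C{a-s}+\Lambda(s).
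  \]
  Let $s^*=\sup\{s<a:\Lambda(s)=0\}$. The analogue of \eqref{PV} holds for
  $s<s^*$ and fails for $s^*<s<a$. Thus, for each individual walk, the mean
  path decides the matter for all values of the added drift except at most one.
\end{remark}

\begin{remark}\label{rem:window}
  Suppose that, for some $\beta$, $N$ and $\delta>0$, we have
  $A^\beta_{n+N}-A^\beta_n\le-\delta$ a.s.\ for all $n$. Then
  $B^\beta_{\delta/N}$ is bounded, so $\Lambda^*=0$. With $N=1$ this covers the
  case $\kappa<0$. It also covers regenerative backgrounds with arbitrary
  integrable cycle lengths in which each rise is promptly offset by a larger
  fall. Under (U) it covers stationary irrational rotations of the circle with
  $a_x$ continuous in $x$.
\end{remark}

\subsection{Upper bounds for the supremum of a process}

The following is a special case of Proposition~2.1 of FKZ.

\begin{proposition}\label{prop:FKZ}
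  Let $H$ be a distribution with finite mean and $H^I\in\SS$, and let
  $\beta',\theta>0$. There is a constant $r=r(H,\beta',\theta)$ with the
  following property. If $\zeta_1,\zeta_2,\dots$ are independent,
  $\zeta_n\ge-\beta'$, $E\zeta_n\le-\theta$ and $P(\zeta_n>y)\le\oo H(y)$ for
  all $n$ and $y$, then
  \[
    P\Bigl(\sup_{n\ge0}\sum_{i=1}^n\zeta_i>y\Bigr)\le r\oo{H^I}(y)
    \qquad\text{for all }y.
  \]
\end{proposition}

For nonnegative nonincreasing functions $f$ and $g$, write $f\preceq g$ if for
every $\epsilon>0$ there is a constant $h\ge0$ such that
\[
  f(y)\le g(y-h)+\epsilon I(y)\qquad\text{for all large }y.
\]
Since $F^I$ is long-tailed, this relation is transitive and is preserved by
sums. It implies both $\limsup f/I\le\limsup g/I$ and
$\liminf f/I\le\liminf g/I$.

The next proposition turns a bound of the right order into one with the right
constant. It is an abstract form of the argument in Zachary (2004) and in
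Lemma~2.3 of FKZ.

\begin{proposition}\label{prop:stop}
  Let $R_n=\zeta_1+\dots+\zeta_n$ be adapted to a filtration $(\FF_n)$. Suppose
  that, for some $r,\theta>0$,
  \begin{itemize}
  \item[(a)] $P(\sup_{k\ge0}(R_{n+k}-R_n)>y\mid\FF_n)\le rI(y)$ a.s., for all
    $n$ and $y$;
  \item[(b)] $\sup_n(R_n+\theta n)<\infty$ a.s.;
  \item[(c)] $\psi(y):=\sum_{n\ge1}P(\zeta_n>y+\theta n)=O(I(y))$.
  \end{itemize}
  Then $P(\sup_{n\ge0}R_n>\cdot\,)\preceq\psi$.
\end{proposition}

\begin{proof}
  For $u>0$ let $\sigma=\inf\{n:R_n>u-\theta n\}$ and $D=\{\sigma<\infty\}$. On
  $D$ put $W=\sup_{k\ge0}(R_{\sigma+k}-R_\sigma)$. For $y>u$,
  \[
    \{\sup_nR_n>y\}\subseteq D\cap\{R_\sigma+W>y\}.
  \]
  If $\sigma=n$ and $R_n>y$, then $\zeta_n>y-u+\theta(n-1)$. Hence
  $P(R_\sigma>y,\,D)\le\psi(y-u-\theta)$. By (a),
  $P(W>y\mid\FF_\sigma)\le rI(y)$ on $D$. Lemma~\ref{lem:sum}(ii) now gives
  $P(\sup_nR_n>\cdot\,)\preceq\psi+rP(D)I$. By (b), $P(D)\to0$ as $u\to\infty$,
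  and the result follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:sharp}}

Conditions (D0)--(D3) are in force in this subsection.

\begin{lemma}\label{lem:intensity}
  For all $\theta>0$ and $h\in\R$, as $y\to\infty$,
  \[
    \sum_{n\ge1}P(\xi_n>y+h+\theta n)=\Bigl(\frac C\theta+o(1)\Bigr)I(y).
  \]
\end{lemma}

\begin{proof}
  We may take $h=0$. Applying the coordinate maps in (D0), we see that
  \[
    \epsilon_N:=\sup_{j\ge0}\ \sup_{0\le f\le1}
    \Bigl|\frac1N\sum_{n=j+1}^{j+N}Ef(X_n)-\int f\,d\pi\Bigr|\to0 .
  \]
  By (D1) and monotonicity, the terms of the series with $jN<n\le(j+1)N$ have a
  sum lying between
  \[
    N(\oo{F_\pi}-\epsilon_N\oo F)(y+\theta(j+1)N)
    \quad\text{and}\quad
    N(\oo{F_\pi}+\epsilon_N\oo F)(y+\theta jN).
  \]
  Sum over $j\ge0$ and compare the sums with integrals. By (D2) and
  long-tailedness, every limit point of the series divided by $I(y)$ lies
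  within $\epsilon_N/\theta$ of $C/\theta$. Now let $N\to\infty$.
\end{proof}

The next lemma is the lower bound of Foss and Zachary (2002) and FKZ, with a
rare set of backgrounds removed. This will let us add the contribution of that
set separately.

\begin{lemma}\label{lem:lower}
  If the events $D_y\in\sigma(X)$ satisfy $P(D_y)\to0$ as $y\to\infty$, then
  \[
    \liminf_{y\to\infty}\frac{P(M>y,\,D_y^c)}{I(y)}\ge\frac Ca .
  \]
\end{lemma}

\begin{proof}
  Fix $\delta>0$. By \eqref{slln} there is $l$ such that, with
  $l_n=l+(a+\delta)n$, we have $P(S_n>-l_n)\ge1-\delta$ for all $n$. Put
  \[
    H_n=D_y^c\cap\Bigl\{\max_{k<n}S_k\le y,\ S_{n-1}>-l_{n-1}\Bigr\}.
  \]
  The events $H_n\cap\{\xi_n>y+l_{n-1}\}$, $n\ge1$, are disjoint subsets of
  $\{M>y\}\cap D_y^c$. By conditional independence and (D1), the $n$th of them
  has probability
  \[
    E\bigl[\1_{H_n}\oo{F_{X_n}}(y+l_{n-1})\bigr]
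    \ge P(\xi_n>y+l_{n-1})-P(H_n^c)\oo F(y+l_{n-1}).
  \]
  Here $P(H_n^c)\le\delta+P(M>y)+P(D_y)=\delta+o(1)$, uniformly in $n$. Summing
  over $n$ and using Lemma~\ref{lem:intensity}, we find that the lower limit is
  at least $(C-\delta)/(a+\delta)$. Let $\delta\to0$.
\end{proof}

We now consider the fluctuations of the walk about its truncated mean path. For
$\beta,\theta>0$ put
\[
  W_\theta^\beta=\sup_{n\ge0}
  \Bigl(\sum_{i=1}^n(\xi_i\vee-\beta)-A_n^\beta-\theta n\Bigr).
\]
Then
\begin{equation}\label{split}
  M\le B_\theta^\beta+W_\theta^\beta\qquad\text{for all }\beta,\theta>0.
\end{equation}

\begin{lemma}\label{lem:fluct}
  There is a constant $r=r(F,\beta,\theta)$ such that
  $P(W_\theta^\beta>y\mid X)\le rI(y)$ a.s.\ for all $y$. Moreover
  $\lup(W_\theta^\beta)\le C/\theta$.
\end{lemma}

\begin{proof}
  Let $\zeta_n=(\xi_n\vee-\beta)-a^\beta_{X_n}-\theta$. Given $X$, these
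  variables are independent with mean $-\theta$, and
  \[
    -\beta-\mu_+-\theta\le\zeta_n\le\xi_n^++\beta .
  \]
  Apply Proposition~\ref{prop:FKZ} conditionally on $X$, taking for $H$ the law
  of $\eta^++\beta$, where $\eta$ has distribution $F$. Since
  $\oo{H^I}\sim I$, this proves the first assertion.

  Applied to $\zeta_{n+1},\zeta_{n+2},\dots$, the same argument gives condition
  (a) of Proposition~\ref{prop:stop} with $\FF_n=\sigma(X,\xi_1,\dots,\xi_n)$.
  Let $0<\theta'<\theta$. Condition (b) holds with $\theta'$ in place of
  $\theta$, because $W^\beta_{\theta-\theta'}$ is a.s.\ finite by the first
  assertion. For $y>\beta$, Lemma~\ref{lem:intensity} gives
  \[
    \sum_nP(\zeta_n>y+\theta'n)\le\sum_nP(\xi_n>y-\beta+\theta'n)
    =\Bigl(\frac C{\theta'}+o(1)\Bigr)I(y).
  \]
  Hence $\lup(W_\theta^\beta)\le C/\theta'$. Let $\theta'\uparrow\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
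  (i) The lower bound is Lemma~\ref{lem:lower} with $D_y$ empty. For the upper
  bound we may assume $\Lambda^*<\infty$. Fix $\beta_0,s>0$ with
  $\lup(B_s^{\beta_0})<\infty$, and fix $\theta\in(0,a)$. Choose
  $\beta\ge\beta_0$ so large that $\int a_x^\beta\,\pi(dx)<-\theta$. Then
  $B_s^\beta\le B_s^{\beta_0}$, and $B_\theta^\beta<\infty$ a.s.\ by
  \eqref{slln}.

  For $u>0$ let $D=\{B_\theta^\beta>u\}$. We use \eqref{split} with drift
  $\theta$ on $D^c$ and with drift $s$ on $D$:
  \[
    P(M>y)\le P(W_\theta^\beta>y-u)+P(B_s^\beta+W_s^\beta>y,\,D).
  \]
  Both $D$ and $B_s^\beta$ are determined by $X$. So Lemma~\ref{lem:fluct} and
  Lemma~\ref{lem:sum}(ii) give
  \[
    \lup(M)\le\frac C\theta+\lup(B_s^{\beta_0})+r(F,\beta,s)P(D).
  \]
  Let $u\to\infty$, so that $P(D)\to0$. Then let $\theta\uparrow a$, and take
  the infimum over $\beta_0$ and $s$.

  (ii) The upper bound follows from (i). Fix $s>0$ and let $D_y=\{B_{-s}>y\}$,
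  so that $P(D_y)\to0$. On $D_y$ let $\nu$ be the first $n$ with $A_n-sn>y$.
  This time is determined by $X$, and $\nu\ge y/\mu_+$. By (D1) and (U) the
  family $(F_x)$ is uniformly integrable. The weak law \eqref{wlln} therefore
  gives
  \[
    P(M>y\mid X)\ge P(S_\nu\ge A_\nu-s\nu\mid X)\ge1-o(1)
  \]
  uniformly on $D_y$. Adding the bound of Lemma~\ref{lem:lower}, we get
  \[
    P(M>y)\ge\Bigl(\frac Ca-o(1)\Bigr)I(y)+(1-o(1))P(B_{-s}>y).
  \]
  Both lower bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  Let $\zeta\le\rho$ be any random variable with mean zero, and let $Z$ have
  i.i.d.\ increments distributed as $\zeta$. Then $S+Z$ is modulated by $X$ and
  has the means $a_x$. It satisfies (U), and it satisfies (D1) with $F$
  translated by $\rho$. It also satisfies (D2) with the same $C$, because
  \[
    \frac1{I(y)}E\int_{y-\zeta}^\infty\oo{F_\pi}(z)\,dz\to C
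  \]
  by bounded convergence. So Theorem~\ref{thm:main} applies to
  $M'=\sup_n(S_n+Z_n)$ and gives $C/a\le\lup(M')\le C/a+\Lambda(0+)$. It
  remains to choose $\zeta$ so that the upper bound is attained. We may assume
  that $\Lambda(0+)>0$ and $\rho\le a$.

  Let $s_k=\rho2^{-k}$, and choose positive $c_k<\Lambda(0+)$ with
  $c_k\to\Lambda(0+)$. For constants $\rho\le L_1\le L_2\le\cdots$ still to be
  chosen, put
  \[
    \zeta=\rho-\sum_{j\ge1}L_j\chi_j,\qquad
    \zeta^{(k)}=\rho-\sum_{j<k}L_j\chi_j,
  \]
  where the $\chi_j$ are independent Bernoulli variables with
  $P(\chi_j=1)=s_j/L_j$. Then $\zeta\le\rho$ and $E\zeta=0$, while
  $\zeta^{(k)}$ is bounded and has mean $2s_k$. Using independent copies of the
  sequence $(\chi_j)$, build walks $Z$ and $Z^{(k)}$ with increments $\zeta$
  and $\zeta^{(k)}$.

  Suppose that $L_1,\dots,L_{k-1}$ have been chosen. They determine the law of
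  $Z^{(k)}$. By \eqref{wlln} there is $n_k$ such that, almost surely,
  \begin{equation}\label{noise1}
    P(S_n+Z_n^{(k)}\ge A_n+s_kn\mid X)\ge1-1/k\qquad\text{for all }n\ge n_k .
  \end{equation}
  Since $\Lambda(s_k)>c_k$, we can choose
  $y_k\ge\max(y_{k-1}+1,\,(\mu_++\rho)n_k)$, where $y_0=0$, such that
  $P(B_{s_k}>y_k)>c_kI(y_k)$. We can then choose an integer $N_k$ such that the
  event
  \[
    D_k=\Bigl\{\max_{n\le N_k}(A_n+s_kn)>y_k\Bigr\}
  \]
  has probability greater than $c_kI(y_k)$. Finally choose $L_k\ge k\rho N_k$,
  with $L_k\ge L_{k-1}$ if $k>1$. This completes the induction, and
  \begin{equation}\label{noise2}
    P(Z_n\ne Z_n^{(k)}\text{ for some }n\le N_k)
    \le N_k\sum_{j\ge k}\frac{s_j}{L_j}\le\frac1k .
  \end{equation}

  On $D_k$, the first $n$ with $A_n+s_kn>y_k$ is determined by $X$ and lies in
  $[n_k,N_k]$. By \eqref{noise1} and \eqref{noise2},
  $P(M'>y_k\mid X)\ge1-2/k$ on $D_k$. Also $P(D_k)\le P(B_{s_1}>y_k)\to0$,
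  since $s_1<a$. Lemma~\ref{lem:lower}, applied to $S+Z$ along the sequence
  $(y_k)$, now gives
  \[
    \frac{P(M'>y_k)}{I(y_k)}\ge\frac Ca-o(1)+\Bigl(1-\frac2k\Bigr)c_k .
  \]
  Hence $\lup(M')\ge C/a+\Lambda(0+)$, as required. The last assertion of the
  theorem follows from this and Theorem~\ref{thm:main}.
\end{proof}

\section{Modulated random walk with a regenerative background}\label{sec:reg}

\subsection{Main results}

In this section $X$ is regenerative with epochs $0\le T_0<T_1<\cdots$. Put
$T_{-1}=0$ and $\tau_k=T_k-T_{k-1}$. The cycles
$(\tau_k;\,X_n,\ T_{k-1}<n\le T_k)$ are independent for $k\ge0$ and identically
distributed for $k\ge1$. We assume $E\tau_1<\infty$, so that (D0) holds with
\[
  \pi(\cdot)=\frac1{E\tau_1}E\sum_{n=T_0+1}^{T_1}\1(X_n\in\cdot\,).
\]
Conditioning on $X$ is understood to include the epochs $T_k$; this convention
does not affect the law of $S$. Define
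\begin{equation}\label{lambda}
  \Gamma_b(y)=P(b\tau_0>y)+\frac{E(b\tau_1-y)^+}{aE\tau_1},\qquad
  \lambda=\lim_{b\downarrow\kappa}\ \limsup_{y\to\infty}\frac{\Gamma_b(y)}{I(y)} .
\end{equation}
Condition \eqref{D4star} says that $\lambda=0$. It is automatic if $\kappa<0$.

\begin{theorem}\label{thm:cycles}
  Let $F^I\in\SS$.
  \begin{itemize}
  \item[(i)] If (D1)--(D3) hold, then
    $C/a\le\llo(M)\le\lup(M)\le C/a+\lambda$.
  \item[(ii)] Let $a>0$ and $\kappa\in[0,\mu)$ be given, together with
    arbitrary laws of $\tau_0$ and $\tau_1$ such that $E\tau_1<\infty$. There
    is a walk with these data and a two-state background which satisfies
    (D1)--(D3) with $C=1$, and for which $\lup(M)=1/a+\lambda$.
  \end{itemize}
  Thus \eqref{D4star} is necessary and sufficient for \eqref{PV} to hold for
  every walk with the given $F$, $a$, $\kappa$ and cycle length distributions.
\end{theorem}

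The restriction $\kappa<\mu$ is harmless, since $\kappa\le\mu$ always holds and
$F$ can be translated to the right.

\begin{remark}\label{rem:D4}
  If \eqref{D4} holds for some $b\ge0$, then $\Gamma_b(y)=o(I(y))$, because
  \[
    E(b\tau_1-y)^+\le\sum_{n\ge\lfloor y\rfloor}P(b\tau_1>n)=o(I(y-2)).
  \]
  Hence part (i) contains Theorem~2.2 of FKZ. The walk constructed for part
  (ii) satisfies their state-by-state form of (D2), with $c(x)\equiv1$.
\end{remark}

\begin{theorem}\label{thm:boundary}
  Let $F^I\in\SS$ and $\kappa\in[0,\mu)$. Consider the walks with this $F$ and
  $\kappa$ that satisfy (D1)--(D3), and satisfy \eqref{D4} with $b=\kappa$. If
  $\kappa>0$ and $I(y/2)=O(I(y))$, then \eqref{PV} holds for all of them. In
  every other case one of them has $T_0=0$ and $\lup(M)=\infty$.
\end{theorem}

Our last result gives an exact formula for each individual walk, critical or
not. It needs no condition on the cycles beyond finiteness of their means.

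\begin{theorem}\label{thm:gauss}
  Suppose that (D1)--(D3) hold and that $E\tau_0<\infty$. Suppose that $\oo F$
  is regularly varying with index $-\alpha$, where $\alpha>1$ and
  $\alpha\ne2$, and that $\sup_xF_x(-y)=O(\oo F(y))$. Let $v_x^2$ be the
  variance of $F_x$ if $\alpha>2$, and let $v_x=0$ if $\alpha<2$. Put
  \[
    G_n=A_n+\sum_{i=1}^nv_{X_i}g_i,\qquad M^G=\sup_{n\ge0}G_n,
  \]
  where the $g_i$ are i.i.d.\ standard normal variables independent of $X$.
  Then
  \[
    \lup(M)=\frac Ca+\lup(M^G).
  \]
  If this quantity is finite, then also $\llo(M)=C/a+\llo(M^G)$. In particular,
  \eqref{PV} holds if and only if $P(M^G>y)=o(I(y))$.
\end{theorem}

\subsection{The supremum of a process with independent cycles}

In the next proposition no regularity is required of the tail of the cycle
maximum. The truncation in its proof is taken from Foss and Zachary (2002) and
FKZ.

\begin{proposition}\label{prop:cycles}
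  Let $(Y_k,V_k)$, $k\ge0$, be independent pairs of real random variables,
  identically distributed for $k\ge1$. Suppose that $Y_k\le V_k$,
  $EV_1^+<\infty$ and $EY_1=-m\in(-\infty,0)$. Put
  \[
    R=\sup_{k\ge0}(Y_0+\dots+Y_{k-1}+V_k),\qquad
    \Gamma(y)=P(V_0>y)+\frac1mE(V_1-y)^+ .
  \]
  Then $\lup(R)=\limsup\Gamma/I$. If this is finite, then also
  $\llo(R)=\liminf\Gamma/I$.
\end{proposition}

\begin{proof}
  Since $V_k^+/k\to0$ a.s., $R$ is a.s.\ finite. Fix $\delta\in(0,1/2)$, and
  choose $l$ such that $P(Y_0+\dots+Y_{k-1}>-l-(m+\delta)k)\ge1-\delta$ for all
  $k\ge1$. Decompose $\{R>y\}$ according to the first $k$ for which
  $Y_0+\dots+Y_{k-1}+V_k>y$. By independence,
  \[
    P(R>y)\ge P(V_0>y)+(1-\delta-P(R>y))\sum_{k\ge1}P(V_1>y+l+(m+\delta)k).
  \]
  For large $y$ the right side is at least
  $(1-2\delta)\frac m{m+\delta}\Gamma(y+l+m+\delta)$. Letting $\delta\to0$
  gives $\lup(R)\ge\limsup\Gamma/I$ and $\llo(R)\ge\liminf\Gamma/I$.

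  It remains to show that $P(R>\cdot\,)\preceq\Gamma$ when $\Gamma=O(I)$. Fix
  $\theta\in(0,m)$. Choose $K>0$ so large that $\zeta_k=\max(Y_k,V_k-K)$,
  $k\ge1$, has mean less than $-\theta$. Let $R_n=\zeta_1+\dots+\zeta_n$ and
  $W=\sup_{n\ge0}R_n$. Then $W$ is independent of $V_0$, and
  \[
    R\le V_0+K+W,\qquad\zeta_1\le V_1 .
  \]

  The walk $(R_n)$ is transient, so its expected number of visits to any unit
  interval is bounded by a constant $c$. The probability that its first strict
  ascending ladder height exists and exceeds $y>0$ is therefore at most
  \[
    \sum_{n\ge0}P(R_n\le0,\ R_n+\zeta_{n+1}>y)
    \le c\sum_{j\ge0}P(\zeta_1>y+j)\le cE(V_1-y+1)^+ .
  \]
  This is $O(I(y))$. Thus $W$ is a geometric sum of i.i.d.\ variables that are
  stochastically dominated by a subexponential variable with tail proportional
  to $I$. By Kesten's bound, $P(W>y)=O(I(y))$.

  This verifies condition (a) of Proposition~\ref{prop:stop}. Condition (b)
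  follows from the strong law, and (c) holds because
  $\psi(y)\le\theta^{-1}E(V_1-y)^+$. That proposition and
  Lemma~\ref{lem:sum}(i) give $P(R>\cdot\,)\preceq(m/\theta)\Gamma$. Since
  $\Gamma=O(I)$, we may let $\theta\uparrow m$.
\end{proof}

\begin{remark}\label{rem:onecycle}
  Take $Y_k=S_{T_k}-S_{T_{k-1}}$ and
  $V_k=\max_{T_{k-1}\le n\le T_k}(S_n-S_{T_{k-1}})$. Then $R=M$ and
  $m=aE\tau_1$. Since $\llo(M)\ge C/a$, it follows that, for any walk
  satisfying (D1)--(D3), relation \eqref{PV} holds if and only if
  $\limsup\Gamma/I\le C/a$.
\end{remark}

\subsection{Proofs of Theorems~\ref{thm:cycles}--\ref{thm:gauss}}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
  (i) By Theorem~\ref{thm:main} it suffices to show that
  $\Lambda^*\le\lambda$. By Remark~\ref{rem:window} we may assume
  $\kappa\ge0$. Fix $b>\kappa$. For all large $\beta$ and small $s>0$ we have
  $a_x^\beta+s\le b$ for every $x$, and
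  \[
    m:=-\Bigl(\int a_x^\beta\,\pi(dx)+s\Bigr)E\tau_1\in(0,aE\tau_1).
  \]
  Let $Y_k$ be the increment of $A_n^\beta+sn$ over the $k$th cycle, and let
  $V_k=b\tau_k$. Then $B_s^\beta\le R$, and Proposition~\ref{prop:cycles} gives
  \[
    \Lambda^*\le\lup(B_s^\beta)\le\frac{aE\tau_1}m
    \limsup_{y\to\infty}\frac{\Gamma_b(y)}{I(y)} .
  \]
  Let $\beta\to\infty$ and $s\downarrow0$, so that $m\to aE\tau_1$. Then let
  $b\downarrow\kappa$.

  (ii) Take independent cycle lengths with the given laws. Let $X_n=0$ if $n$
  is one of the epochs $T_k$, and $X_n=1$ otherwise. Put
  \begin{equation}\label{twostate}
    a_1=\kappa,\qquad a_0=-d,\qquad\xi_n=\eta_n-\mu+a_{X_n},
  \end{equation}
  where $d=aE\tau_1+\kappa(E\tau_1-1)$ and the $\eta_n$ are i.i.d.\ with
  distribution $F$, independent of $X$. Conditions (D1)--(D3) and (U) hold with
  $C=1$ and with the prescribed $a$ and $\kappa$.

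  Let $0<s<a$ and $b=\kappa+s$. Let $Y_k=V_k$ be the increment of $A_n+sn$ over
  the $k$th cycle. Then $V_k\ge b\tau_k-\kappa-d$, $m=(a-s)E\tau_1$ and
  $B_s\ge R$. Hence $\Gamma(y)\ge\Gamma_b(y+\kappa+d)$, and
  Proposition~\ref{prop:cycles} gives $\Lambda(s)\ge\limsup\Gamma_b/I$. Thus
  $\Lambda(0+)\ge\lambda$.

  Now add the walk $Z$ of Theorem~\ref{thm:sharp}, with $\rho=\mu-\kappa$. The
  new increments are at most $\eta_n$, so (D1) still holds for $F$ itself. The
  constants $a$, $\kappa$ and $C$ are unchanged. The new maximum $M'$ satisfies
  $\lup(M')\ge1/a+\lambda$, and equality holds by (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
  Suppose that $\kappa>0$ and $I(y/2)=O(I(y))$. By Remark~\ref{rem:D4},
  \[
    \Gamma_{2\kappa}(y)\le2\Gamma_\kappa(y/2)=o(I(y/2))=o(I(y)).
  \]
  So $\lambda=0$ and \eqref{PV} holds. In the remaining cases we take
  $\tau_0=0$. By Theorem~\ref{thm:cycles}(ii) it is enough to find an
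  integrable $\tau_1$ which satisfies \eqref{D4} with $b=\kappa$ and for which
  $\lambda=\infty$.

  Let $\kappa=0$, so that \eqref{D4} is no restriction. Choose integers
  $1<n_1<n_2<\cdots$ with $I(n_k)\le4^{-k}$. Let
  $P(\tau_1=kn_k)=2^{-k}/(kn_k)$ for $k\ge1$, and put the remaining mass at
  $1$. Then $E\tau_1\le2$. For $b>0$ and $k\ge2/b$,
  \[
    E(b\tau_1-n_k)^+\ge b\,2^{-k-1}\ge b\,2^{k-1}I(n_k).
  \]
  Hence $\lambda=\infty$.

  Finally let $\kappa>0$, and let $I(y/2)/I(y)$ be unbounded. Then $I(y)/I(qy)$
  is unbounded for every $q>1$, since a bound for one $q$ could be iterated.
  Put $q_k=1+1/k$. Choose $0<y_k\uparrow\infty$ with $I(y_1)<1$ and
  \[
    I(y_k)\ge k^2I(q_ky_k),\qquad I(y_{k+1})\le I(y_k)/2 .
  \]
  Let $Q\ge y_1$ be a random variable with $P(Q>t)=\oo F(t)/k$ for
  $y_k\le t<y_{k+1}$. Put $\tau_1=\max(1,\lfloor Q/\kappa\rfloor)$. Then
  $E\tau_1<\infty$ and $P(\kappa\tau_1>n)=o(\oo F(n))$. Fix $b>\kappa$. For
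  large $k$ we have $\kappa+\kappa q_ky_k/b\le y_k$. Since
  $\kappa\tau_1\ge Q-\kappa$, it follows that
  \[
    E(b\tau_1-q_ky_k)^+\ge E(Q-y_k)^+\ge\frac{I(y_k)-I(y_{k+1})}k
    \ge\frac k2\,I(q_ky_k).
  \]
  Again $\lambda=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
  Let $V_k$, $m=aE\tau_1$ and $\Gamma$ be as in Remark~\ref{rem:onecycle}. Let
  $V_k^G$ and $\Gamma^G$ be the corresponding objects for the walk $G$, which
  has the same $m$. Put $\Delta=\Gamma-(C/a)I$. By
  Proposition~\ref{prop:cycles} it suffices to prove that $\Delta/I$ and
  $\Gamma^G/I$ have the same upper limit and the same lower limit.

  The hypotheses imply that $a_x$ and $v_x$ are bounded. They also imply that,
  for some constant $K_0$,
  \[
    P(|\xi_n-a_{X_n}|>z\mid X)\le K_0\oo F(z),\qquad z\ge0 .
  \]
  By Karamata's theorem, $I$ is regularly varying with index $1-\alpha$, and
  $\oo F=o(I)$. For an integer $N$ put $e_N=E[\tau_1;\,\tau_1>N]$ and
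  \[
    \Gamma^{(N)}(y)=P(V_0>y)+\frac1mE[(V_1-y)^+;\,\tau_1>N].
  \]
  Define $\Gamma^{G,(N)}$ in the same way from the $V_k^G$.

  \emph{Short cycles.} We claim that, for each fixed $N$,
  \begin{equation}\label{short}
    \Gamma^G-\Gamma^{G,(N)}=o(I),\qquad
    \limsup_{y\to\infty}\frac{|\Delta(y)-\Gamma^{(N)}(y)|}{I(y)}\le\frac{e_N}m .
  \end{equation}
  The first relation holds because, on $\{\tau_1\le N\}$, the conditional tail
  of $V_1^G$ is bounded by a fixed multiple of a fixed Gaussian tail.

  For the second, let $\delta\in(0,1)$. Let $i$ range over $T_0<i\le T_1$, and
  work on $\{\tau_1\le N\}$. The conditional probability that two of the
  $|\xi_i|$ exceed $\delta z/N$ is $O(\oo F(z)^2)$, uniformly in $X$. Outside
  that event, $V_1>z$ forces some $\xi_i$ to exceed $(1-\delta)z$. Outside the
  same event, at most one $\xi_i$ exceeds $(1+\delta)z$, and if one does then
  $V_1>z$. So, up to errors $O(\oo F(z)^2)$,
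  \begin{equation}\label{onejump}
    \sum_i\oo{F_{X_i}}((1+\delta)z)\le P(V_1>z\mid X)
    \le\sum_i\oo{F_{X_i}}((1-\delta)z).
  \end{equation}
  Now consider
  \[
    J(y)=E\Bigl[\sum_i\int_y^\infty\oo{F_{X_i}}(z)\,dz;\ \tau_1\le N\Bigr].
  \]
  Without the restriction $\tau_1\le N$ this would equal
  $(CE\tau_1+o(1))I(y)$, by (D2). By (D1), the restriction removes at most
  $e_NI(y)$ for large $y$. Integrate \eqref{onejump} over $z>y$ and take
  expectations. We find that the limit points of
  $E[(V_1-y)^+;\,\tau_1\le N]/I(y)$ lie between
  \[
    (1+\delta)^{-\alpha}(CE\tau_1-e_N)\quad\text{and}\quad
    (1-\delta)^{-\alpha}CE\tau_1 .
  \]
  Letting $\delta\to0$ proves \eqref{short}.

  \emph{Long cycles and the initial cycle.} Apply Lemma~\ref{lem:coupling}
  conditionally on $X$, with $t=\delta z\ge1$. For $k=0,1$ it gives
  \[
    P(V_k>(1+\delta)z\mid X)\le P(V_k^G>z\mid X)+K\tau_k\oo F(\delta z).
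  \]
  For $k=0$ put $z=y$ and take expectations. For $k=1$ integrate over $z>y$ and
  take expectations over $\{\tau_1>N\}$. For large $y$ this yields
  \[
    \Gamma^{(N)}((1+\delta)y)\le(1+\delta)\Gamma^{G,(N)}(y)
    +KE\tau_0\,\oo F(\delta y)+\frac{2Ke_N}{m\delta}\,I(\delta y).
  \]
  The same inequality holds with $S$ and $G$ interchanged. Now use
  \eqref{short}, and let $N\to\infty$ with $\delta$ fixed. Since $e_N\to0$, we
  obtain
  \begin{align*}
    \Delta((1+\delta)y)&\le(1+\delta)\Gamma^G(y)+o(I(y)),\\
    \Gamma^G((1+\delta)y)&\le(1+\delta)\Delta(y)+o(I(y)).
  \end{align*}
  Divide by $I((1+\delta)y)\sim(1+\delta)^{1-\alpha}I(y)$ and take upper or
  lower limits. Letting $\delta\to0$ completes the proof.
\end{proof}

\subsection{Example}

The following example separates the various conditions.

\begin{example}\label{ex}
  Let $\oo F(y)=y^{-\alpha}$ for $y\ge1$, where $\alpha>2$. Consider the
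  two-state walk \eqref{twostate} with $T_0=0$ and
  $P(\tau_1>n)\sim n^{-\gamma}$, where $\gamma>1$. For $b>0$,
  \[
    E(b\tau_1-y)^+\sim\frac{b^\gamma y^{1-\gamma}}{\gamma-1}.
  \]

  First let $\kappa=0$. The condition of FKZ holds if and only if
  $\gamma>\alpha$, while \eqref{D4star} holds if and only if
  $\gamma\ge\alpha$. Let $v^2$ be the variance of $F$. L\'evy's inequality
  gives
  \[
    P(\tau_1>\lceil y^2\rceil)P(vg_1>1)\le P(V_1^G>y)
    \le2P(v\sqrt{\tau_1}\,g_1>y),
  \]
  so $P(V_1^G>y)$ is of exact order $y^{-2\gamma}$. By
  Proposition~\ref{prop:cycles} and Theorem~\ref{thm:gauss}, this particular
  walk satisfies \eqref{PV} if and only if $\gamma>\alpha/2$.

  For $\alpha/2<\gamma<\alpha$ we have $\Lambda(0)=0$ and
  $\Lambda(0+)=\infty$. Then $S$ satisfies \eqref{PV}, but the walk $S+Z$ of
  Theorem~\ref{thm:sharp} does not. These two walks have the same background,
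  the same drifts $a_x$ and the same $C$. So no criterion based on these data
  alone can decide the critical case for individual walks.

  Now let $0<\kappa<\mu$ and $\gamma=\alpha$. For $|s|<\min(a,\kappa)$, the
  maximum of $A_n+sn$ over the first cycle is $(\kappa+s)(\tau_1-1)$.
  Proposition~\ref{prop:cycles} gives
  \[
    \llo(B_s)=\lup(B_s)=\frac{(\kappa+s)^\alpha}{(a-s)E\tau_1}.
  \]
  This is continuous at $s=0$, so Theorem~\ref{thm:main} yields
  \[
    P(M>y)\sim\frac1a\Bigl(1+\frac{\kappa^\alpha}{E\tau_1}\Bigr)I(y).
  \]
  The two terms correspond to a single big jump and a single long cycle.
\end{example}

\appendix
\section{Appendix}

The first lemma is a version of standard facts about subexponential sums;
compare Lemmas~A.1 and A.2 of FKZ.

\begin{lemma}\label{lem:sum}
  Suppose that $F^I\in\SS$.
  \begin{itemize}
  \item[(i)] If $V$ and $W$ are independent and both have tails $O(I)$, then
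    \[
      P(V+W>\cdot\,)\preceq P(V>\cdot\,)+P(W>\cdot\,).
    \]
  \item[(ii)] Let the random variable $V$ and the event $D$ be measurable with
    respect to a $\sigma$-algebra $\FF$. Suppose that $P(V>y,\,D)=O(I(y))$, and
    that $P(W>y\mid\FF)\le rI(y)$ a.s.\ on $D$ for all $y$. Then
    \[
      P(V+W>\cdot\,,\,D)\preceq P(V>\cdot\,,\,D)+rP(D)I .
    \]
  \end{itemize}
\end{lemma}

\begin{proof}
  (i) For $y>h>0$,
  \[
    P(V+W>y)\le P(V>y-h)+P(W>y-h)+P(V>h,\,W>h,\,V+W>y).
  \]
  Let $V'$ and $W'$ be i.i.d.\ and nonnegative, with tail $\min(1,KI(y))$ for
  $y\ge0$. Take $K$ so large that they stochastically dominate $V$ and $W$.
  Replacing $V,W$ by $V',W'$ can only increase the last term above. That term
  is therefore at most
  \[
    P(V'+W'>y)-2P(V'>y)P(W'\le h)=\bigl(2P(W'>h)+o(1)\bigr)KI(y),
  \]
  by subexponentiality. Now take $h$ large.

  (ii) We may assume $P(D)>0$. Let $W'$ be independent of $\FF$, with tail
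  $\min(1,rI)$. Conditioning on $\FF$ shows that
  $P(V+W>y,\,D)\le P(V+W'>y,\,D)$. Now apply (i) under the measure
  $P(\,\cdot\mid D)$.
\end{proof}

For the next lemma we use the following theorem of Sakhanenko (1985); see also
G\"otze and Zaitsev (2009). For each $p>2$ there is a constant $K_p$ with this
property. Any independent centred random variables $\chi'_1,\dots,\chi'_n$ with
finite $p$th moments can be realised together with independent centred normal
variables $g'_1,\dots,g'_n$ of the same variances in such a way that
\begin{equation}\label{sakh}
  E\max_{k\le n}\Bigl|\sum_{i=1}^k(\chi'_i-g'_i)\Bigr|^p
  \le K_p\sum_{i=1}^nE|\chi'_i|^p .
\end{equation}

\begin{lemma}\label{lem:coupling}
  Let $\oo F$ be regularly varying with index $-\alpha$, where $\alpha>1$ and
  $\alpha\ne2$. Let $\chi_1,\dots,\chi_n$ be independent and centred, with
  $P(|\chi_i|>z)\le K_0\oo F(z)$ for $z\ge0$. Put $v_i^2=E\chi_i^2$ if
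  $\alpha>2$, and $v_i=0$ if $\alpha<2$. For each $t\ge1$, the $\chi_i$ can be
  realised together with i.i.d.\ standard normal variables $g_i$ so that
  \[
    P\Bigl(\max_{k\le n}\Bigl|\sum_{i=1}^k(\chi_i-v_ig_i)\Bigr|>t\Bigr)
    \le Kn\oo F(t),
  \]
  where $K$ depends only on $F$ and $K_0$.
\end{lemma}

\begin{proof}
  Write $\chi_i=\chi'_i+\chi''_i$, where $\chi'_i$ is $\chi_i\1(|\chi_i|\le t)$
  minus its mean. Take $p=2$ if $\alpha<2$, and $p=\alpha+1$ if $\alpha>2$. By
  Karamata's theorem,
  \[
    E|\chi''_i|=O(t\oo F(t)),\qquad E|\chi'_i|^p=O(t^p\oo F(t)).
  \]
  Here and below the constants depend only on $F$ and $K_0$. Markov's
  inequality gives $P(\sum_i|\chi''_i|>t/3)=O(n\oo F(t))$. If $\alpha<2$,
  Kolmogorov's inequality for the $\chi'_i$ completes the proof.

  Let $\alpha>2$. Realise the $\chi'_i$ and $g'_i$ as in \eqref{sakh}, and then
  generate the $\chi_i$ from their conditional laws given the $\chi'_i$. By
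  Markov's inequality, the partial sums of the $\chi'_i-g'_i$ leave
  $[-t/3,t/3]$ with probability $O(n\oo F(t))$. Moreover,
  \[
    0\le v_i^2-E(\chi'_i)^2\le2E[\chi_i^2;\,|\chi_i|>t]=O(t^2\oo F(t)).
  \]
  Take further independent centred normal variables $g''_i$ with variances
  $v_i^2-E(\chi'_i)^2$, and put $v_ig_i=g'_i+g''_i$. By Kolmogorov's
  inequality, the partial sums of the $g''_i$ leave $[-t/3,t/3]$ with
  probability $O(n\oo F(t))$. The three estimates together prove the lemma.
\end{proof}

We end with the laws of large numbers. To prove \eqref{slln}, write
$\xi_n=F_{X_n}^{-1}(U_n)$, where the $U_n$ are i.i.d.\ uniform variables
independent of $X$. Let $\Omega_0$ be the set of background paths given which
$S_n/n\to-a$ almost surely. This set is measurable and shift-invariant. The
sequence $(X_n^*,U_n)$ is stationary and ergodic, and the corresponding
increments are integrable by (D1) and (D3). Birkhoff's theorem therefore gives
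$P(X^*\in\Omega_0)=1$. By invariance and (D0), $P(X\in\Omega_0)=1$. The same
argument applies to $A_n$ and $A_n^\beta$.

Finally, let $\xi_1,\dots,\xi_n$ be any independent integrable random
variables. Truncation at a level $K$, followed by the inequalities of Chebyshev
and Markov, gives for $s>0$
\begin{equation}\label{wlln}
  P\Bigl(\Bigl|\sum_{i=1}^n(\xi_i-E\xi_i)\Bigr|>sn\Bigr)
  \le\frac{4K^2}{s^2n}+\frac4s\max_{i\le n}E\bigl[|\xi_i|;\,|\xi_i|>K\bigr].
\end{equation}
Hence the left side tends to $0$ as $n\to\infty$, uniformly over all choices of
the laws of the $\xi_i$ from a fixed uniformly integrable family.

\begin{thebibliography}{20}

\bibitem{AMN}
{\sc Agrawal, R., Makowski, A.M.\ and Nain, P.} (1999).
On a reduced load equivalence for fluid queues under subexponentiality.
\emph{Queueing Systems}, \textbf{33}, 5--41.

\bibitem{AF}
{\sc Asmussen, S.\ and Foss, S.} (2014).
On exceedance times for some processes with dependent increments.
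\emph{J.\ Appl.\ Probab.}, \textbf{51}, 136--151.

\bibitem{ASS}
{\sc Asmussen, S., Schmidli, H.\ and Schmidt, V.} (1999).
Tail probabilities for non-standard risk and queueing processes with
subexponential jumps.
\emph{Adv.\ Appl.\ Probab.}, \textbf{31}, 422--447.

\bibitem{DFK}
{\sc Denisov, D., Foss, S.\ and Korshunov, D.} (2010).
Asymptotics of randomly stopped sums in the presence of heavy tails.
\emph{Bernoulli}, \textbf{16}, 971--994.

\bibitem{FKZ}
{\sc Foss, S., Konstantopoulos, T.\ and Zachary, S.} (2007).
Discrete and continuous time modulated random walks with heavy-tailed
increments.
\emph{J.\ Theoret.\ Probab.}, \textbf{20}, 581--612.
Statement numbers refer to arXiv:math/0509605.

\bibitem{book}
{\sc Foss, S., Korshunov, D.\ and Zachary, S.} (2013).
\emph{An Introduction to Heavy-Tailed and Subexponential Distributions},
2nd ed. Springer.

\bibitem{FZ}
{\sc Foss, S.\ and Zachary, S.} (2002).
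Asymptotics for the maximum of a modulated random walk with heavy-tailed
increments.
\emph{Amer.\ Math.\ Soc.\ Transl.\ Ser.\ 2}, \textbf{207}, 37--52.
arXiv:1303.4440.

\bibitem{GZ}
{\sc G\"otze, F.\ and Zaitsev, A.Yu.} (2009).
Bounds for the rate of strong approximation in the multidimensional invariance
principle.
\emph{Theory Probab.\ Appl.}, \textbf{53}, 59--80.

\bibitem{JMZ}
{\sc Jelenkovi\'c, P., Mom\v cilovi\'c, P.\ and Zwart, B.} (2004).
Reduced load equivalence under subexponentiality.
\emph{Queueing Systems}, \textbf{46}, 97--112.

\bibitem{Pakes}
{\sc Pakes, A.G.} (1975).
On the tails of waiting-time distributions.
\emph{J.\ Appl.\ Probab.}, \textbf{12}, 555--564.

\bibitem{PZ}
{\sc Palmowski, Z.\ and Zwart, B.} (2007).
Tail asymptotics of the supremum of a regenerative process.
\emph{J.\ Appl.\ Probab.}, \textbf{44}, 349--365.

\bibitem{Sakh}
{\sc Sakhanenko, A.I.} (1985).
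Estimates in the invariance principle (in Russian).
\emph{Trudy Inst.\ Mat.}, \textbf{5}, 27--44. Nauka, Novosibirsk.

\bibitem{Thor}
{\sc Thorisson, H.} (2000).
\emph{Coupling, Stationarity, and Regeneration}. Springer.

\bibitem{Ver}
{\sc Veraverbeke, N.} (1977).
Asymptotic behaviour of Wiener--Hopf factors of a random walk.
\emph{Stochastic Process.\ Appl.}, \textbf{5}, 27--37.

\bibitem{Zach}
{\sc Zachary, S.} (2004).
A note on Veraverbeke's theorem.
\emph{Queueing Systems}, \textbf{46}, 9--14.

\bibitem{Zhu}
{\sc Zhu, L.} (2013).
Ruin probabilities for risk processes with non-stationary arrivals and
subexponential claims.
\emph{Insurance Math.\ Econom.}, \textbf{53}, 544--550.

\end{thebibliography}
\end{document}
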